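\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\title[The Lane--Emden ground state bound]{A short proof of the Lane--Emden ground state bound\\ by one Gaussian test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Franzina and Ruffini proved that $-\Delta+V\ge\lambda_1(\Omega)/C(N,q)$ on an open set $\Omega\subset\R^N$ whenever $0\ge V\ge-\frac14|\nabla w/w|^2$, where $w$ is the Lane--Emden $q$-density of $\Omega$. The difficult step is a bound for $\|w\|_\infty$. We prove that bound in half a page, by testing the equation with the solution times a Gaussian and varying the variance. No iteration, Dirichlet heat kernel estimate or smoothing of the domain is needed. The constant $C(N,q)$, originally growing like $e^{cN^2}$, becomes at most $4+(2-q)N/2$.
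\end{abstract}

\maketitle

\section{The theorem}

Let $N\ge1$ and $1\le q<2$. Let $\Omega\subset\R^N$ be a nonempty open set with
\[
\lambda_1(\Omega):=\inf\Big\{\int|\nabla\varphi|^2:\ \varphi\in C_c^\infty(\Omega),\ \|\varphi\|_2=1\Big\}>0 .
\]
The set need not be bounded, connected or regular.

We recall the definition of the density from \cite{BFR}. For a bounded open set $D$, let $w_D$ be the minimizer of $\frac12\int|\nabla u|^2-\frac1q\int u^q$ among nonnegative $u\in H^1_0(D)$, extended by zero. It is positive a.e.\ in $D$, it increases with $D$, and it solves
\begin{equation}\label{eq:weak}
\int\nabla u\cdot\nabla\psi=\int u^{q-1}\psi\qquad\text{for all }\psi\in H^1_0(D).
\end{equation}
These standard facts, which make the definition meaningful, are proved in the appendix. The \emph{Lane--Emden $q$-density} of $\Omega$ is
\[
w=\lim_{R\to\infty}w_{\Omega\cap B_R(0)} .
\]
For $q=1$ it is the torsion function. Throughout, we write
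\[
\theta=2-q,\qquad b=\sqrt{\theta N/8}.
\]

\begin{theorem}\label{thm}
Let $V\in L^2_{\rm loc}(\Omega)$ satisfy $0\ge V\ge-\frac14|\nabla w/w|^2$ a.e.\ in $\Omega$. Let $H$ be the Dirichlet realization of $-\Delta+V$, that is, its Friedrichs extension from $C_c^\infty(\Omega)$. Then
\[
\inf\sigma(H)
=\inf_{\substack{\varphi\in C_c^\infty(\Omega)\\ \|\varphi\|_2=1}}\int\big(|\nabla\varphi|^2+V\varphi^2\big)
\ \ge\ \frac1{2\|w\|_\infty^{2-q}}
\ \ge\ \frac{\lambda_1(\Omega)}{2(1+b)^2}.
\]
\end{theorem}

This is the main theorem of Brasco, Franzina and Ruffini \cite[Theorem 1.2]{BFR}, including its more precise forms \cite[Theorem 6.2 and Corollary 6.3]{BFR}, with a smaller constant. Section~\ref{sec:domain} shows that it covers the operator domain used there.

\subsection*{Previous proofs}
The first inequality follows from the classical ground state substitution. The real work lies in the second, which is an upper bound for $\lambda_1(\Omega)\|w\|_\infty^{2-q}$. I know of two approaches to it.

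The first is that of \cite[Proposition 4.3 and Lemma A.1]{BFR}, which adapts van den Berg and Bucur \cite{BB}. One approximates $\Omega$ by smooth sets and extends the solution by zero to a subsolution. One then cuts it off near a maximum point and applies a local $L^2$--$L^\infty$ estimate. That estimate is proved by Moser iteration, with separate arguments for $N=2$ and $N=1$. The resulting constant $C(N,q)$ exceeds $10\cdot2^N$ and grows like $e^{cN^2}$.

The second approach treats $q=1$ by estimating the Dirichlet heat semigroup. The case $q>1$ can be reduced to it by comparison. In this way van den Berg and Carroll \cite{BC} proved $\lambda_1\|w\|_\infty\le4+3N\log2$. Vogt \cite{V} used weighted semigroup estimates and complex interpolation to obtain $N/8+0.61\sqrt N+1$, whose leading term is sharp. Ba\~nuelos, Mariano and Wang \cite{BMW} refined his method and obtained $2.03785$ for $N=2$.

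\subsection*{What is new}
The new step is Lemma~\ref{lem}, which replaces both approaches. Its proof uses one test function, Jensen's inequality, the definition of $\lambda_1$, and one-variable calculus. It is the same for all $N$ and $q$. It needs no Sobolev inequality and no maximum principle, and it does not assume that the solution is bounded or continuous.

The resulting constant is $2(1+b)^2\le4+(2-q)N/2$. For $q=1$ the bound $(1+b)^2$ is slightly larger than Vogt's in the $\sqrt N$ term, but its leading term $(2-q)N/8$ is sharp for every $q$. The same computation also lowers the planar torsion constant to $1.9$. These last two points are proved in Section~\ref{sec:constants} and are not needed for the theorem.

Some ideas are borrowed. Inserting a localized solution in the Rayleigh quotient is as in \cite{BB,BFR}, and splitting at a time $T$ is as in \cite{V}. Differentiating a Gaussian average with respect to its variance is familiar from parabolic monotonicity formulas \cite{S,P}. Step 2 of Section~\ref{sec:proof} is the classical computation also used in \cite{BFR}. No result of these papers is assumed.

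\section{The uniform bound}

\begin{lemma}\label{lem}
Let $D\subset\R^N$ be bounded and open, and let $0<\lambda\le\lambda_1(D)$. If $u\in H^1_0(D)$ is a positive solution of \eqref{eq:weak}, then $\lambda u^\theta\le(1+b)^2$ a.e.
\end{lemma}

\begin{proof}
Extend $u$ by zero. Fix a Lebesgue point of $u^2$ and take it as the origin. For $t>0$ put
\[
p(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad h(t)=\int u^2p\,dx .
\]
Then $h$ is smooth and positive, $h(0+)=u(0)^2$, and $h(t)\to0$ as $t\to\infty$. The Gaussian satisfies
\[
\int p\,dx=1,\qquad \partial_tp=\Delta p,\qquad
|\nabla\sqrt p|^2=\frac{|x|^2}{16t^2}\,p=\frac14\,\partial_tp+\frac N{8t}\,p .
\]
Test \eqref{eq:weak} with $\psi=up$ and use Jensen's inequality:
\begin{equation}\label{eq:test}
\int|\nabla u|^2p+\int u\nabla u\cdot\nabla p=\int u^qp\le h^{q/2}.
\end{equation}
We use \eqref{eq:test} in two ways.

First, its second integral equals $-\frac12\int u^2\Delta p=-\frac12h'$. Dropping the first integral gives $h'\ge-2h^{q/2}$, that is, $(h^{\theta/2})'\ge-\theta$. Hence
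\begin{equation}\label{eq:small}
u(0)^\theta\le\theta T+h(T)^{\theta/2}\qquad\text{for all }T>0 .
\end{equation}

Second, adding $\int u^2|\nabla\sqrt p|^2=\frac14h'+\frac N{8t}h$ to \eqref{eq:test} completes a square. Since $u\sqrt p\in H^1_0(D)$,
\begin{equation}\label{eq:large}
\lambda h\le\int|\nabla(u\sqrt p)|^2\le h^{q/2}+\frac14h'+\frac N{8t}h .
\end{equation}

Let $T>N/(8\lambda)$. As $h$ vanishes at infinity, it attains its maximum over $[T,\infty)$ at some point $s$. There $h'(s)\le0$, even if $s=T$. So \eqref{eq:large} gives
\[
\Big(\lambda-\frac N{8T}\Big)h(T)^{\theta/2}\le\Big(\lambda-\frac N{8s}\Big)h(s)^{\theta/2}\le1 .
\]
Choose $T=b(1+b)/(\theta\lambda)$, so that $\lambda-N/(8T)=\lambda/(1+b)$. Then \eqref{eq:small} yields
\[
\lambda u(0)^\theta\le b(1+b)+(1+b)=(1+b)^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\emph{Step 1: the density.}
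Apply Lemma~\ref{lem} with $D=\Omega\cap B_R(0)$ and $\lambda=\lambda_1(\Omega)$, and let $R\to\infty$. This gives
\begin{equation}\label{eq:sup}
\lambda_1(\Omega)\,\|w\|_\infty^{2-q}\le(1+b)^2,
\end{equation}
which is the last inequality of the theorem.

By dominated convergence, $-\Delta w=w^{q-1}$ in $\Omega$ in the sense of distributions. Thus $w$ is locally a harmonic function plus the Newtonian potential of a bounded function, and so $w\in C^1(\Omega)$ \cite[Lemma 4.1]{GT}. Being superharmonic and positive a.e., $w$ is positive everywhere in $\Omega$.

\smallskip
\emph{Step 2: completing the square.}
Put $X=\nabla w/w$ and let $\varphi\in C_c^\infty(\Omega)$. Testing the equation with $\varphi^2/w\in C^1_c(\Omega)$ gives
\[
2\int\varphi\,X\cdot\nabla\varphi=\int\big(|X|^2+w^{q-2}\big)\varphi^2 .
\]
Therefore, for every real $\alpha$,
\begin{equation}\label{eq:hardy}
0\le\int|\nabla\varphi-\alpha\varphi X|^2
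=\int|\nabla\varphi|^2-\alpha(1-\alpha)\int|X|^2\varphi^2-\alpha\int w^{q-2}\varphi^2 .
\end{equation}
Take $\alpha=\frac12$ and use $V\ge-\frac14|X|^2$:
\[
\int\big(|\nabla\varphi|^2+V\varphi^2\big)\ge\frac12\int w^{q-2}\varphi^2\ge\frac1{2\|w\|_\infty^{2-q}}\int\varphi^2 .
\]
This is the first inequality of the theorem. In particular, $-\Delta+V$ is bounded below on $C_c^\infty(\Omega)$. So its Friedrichs extension exists, and the bottom of its spectrum is the infimum of the Rayleigh quotient over $C_c^\infty(\Omega)$ \cite[Sections 2.3--2.4]{T}. \qed

\medskip
With $\alpha=1/\delta$, formula \eqref{eq:hardy} is also the full Hardy--Lane--Emden inequality \cite[Theorem 1.3]{BFR}.

\section{The operator domain}\label{sec:domain}

In \cite{BFR} the operator is written as $H_0=-\Delta+V$ on
\[
\mathfrak D=\{f\in H^2(\Omega)\cap H^1_0(\Omega):\ Vf\in L^2(\Omega)\},
\]
and it is taken to be self-adjoint. We check that $H$ always extends $H_0$.

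Let $A$ be $-\Delta+V$ on $C_c^\infty(\Omega)$. By construction, $H$ is the restriction of $A^*$ to the functions that lie in the closure of $C_c^\infty(\Omega)$ for the form norm. This closure contains $H^1_0(\Omega)$, because $0\le\langle A\varphi,\varphi\rangle\le\|\nabla\varphi\|_2^2$. Integration by parts gives $A^*f=H_0f$ for $f\in\mathfrak D$. Hence
\[
A\subset H_0\subset H .
\]
It follows that the infimum of the Rayleigh quotient over $\mathfrak D$ always equals the one in Theorem~\ref{thm}. It also follows that $H_0=H$ whenever $H_0$ is self-adjoint.

On rough sets $H_0$ need not be self-adjoint. Take $V=0$ on the plane sector $\{0<r<1,\ 0<\omega<3\pi/2\}$. The function $r^{2/3}\sin(2\omega/3)$, times a radial cutoff equal to $1$ near the vertex, lies in the domain of $H$ but not in $H^2(\Omega)$. Then $H_0-\mu$ is not onto for any $\mu\le0$. In such cases the spectral statement of \cite{BFR} has to be read for $H$, as we have done.

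\section{Two remarks on the constants}\label{sec:constants}

\subsection*{Sharpness of \eqref{eq:sup}}
Taking $\alpha=1$ in \eqref{eq:hardy} shows that $\lambda_1(\Omega)\|w\|_\infty^\theta\ge1$ for every $\Omega$. Now let $\Omega$ be the unit ball. Since
\[
-\Delta(w^\theta/\theta)=1+(q-1)w^{-q}|\nabla w|^2\ge1,
\]
the function $w^\theta/\theta+|x|^2/(2N)$ is superharmonic. Averaging it over spheres of radius $r\uparrow1$ gives $w(0)^\theta\ge\theta/(2N)$. Also $\lambda_1(\Omega)\ge N^2/4$, because
\[
N\|\varphi\|_2^2=-2\int\varphi\,x\cdot\nabla\varphi\le2\|\varphi\|_2\|\nabla\varphi\|_2\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\]
So $\lambda_1(\Omega)\|w\|_\infty^\theta\ge b^2$ for the ball. The best constant in \eqref{eq:sup} therefore lies between $\max\{1,b^2\}$ and $(1+b)^2$, and \eqref{eq:sup} is asymptotically sharp both as $(2-q)N\to\infty$ and as $(2-q)N\to0$. We do not claim that the resulting bound for $\inf\sigma(H)/\lambda_1(\Omega)$ is sharp.

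\subsection*{The planar torsion function}
One can integrate \eqref{eq:large} instead of evaluating it at a maximum. Let $N=2$ and $q=1$, and rescale so that $\lambda=1$. Then \eqref{eq:large} reads
\[
\big(e^{-2t}\sqrt{t\,h(t)}\big)'\ge-2e^{-2t}\sqrt t .
\]
Integrating over $[T,\infty)$ and using Jensen's inequality, we get
\[
\sqrt{h(T)}\le\int_0^\infty\sqrt{1+\frac sT}\;2e^{-2s}\,ds\le\sqrt{1+\frac1{2T}} .
\]
With $T=2/5$, inequality \eqref{eq:small} gives $u(0)\le\frac25+\frac32$. By exhaustion, the torsion function of every open set $\Omega\subset\R^2$ with $\lambda_1(\Omega)>0$ satisfies
\[
\lambda_1(\Omega)\|w\|_\infty\le\frac{19}{10}.
\]

\appendix
\section{The density is well defined}

These facts are classical (compare \cite{BO} and \cite[Section 2]{BFR}). For a bounded open set $D$, consider on $H^1_0(D)$ the differentiable functional
\[
J(u)=\frac12\int|\nabla u|^2-\frac1q\int|u|^{q-1}u .
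\]
It is coercive because $q<2$, and weakly lower semicontinuous by Rellich's theorem. So it has a minimizer. Since $J(|u|)<J(u)$ unless $u\ge0$, its minimizers are exactly those of the constrained problem defining $w_D$, and they solve \eqref{eq:weak}.

A minimizer $u$ is superharmonic, so on each component of $D$ it is either zero or positive a.e. Suppose it vanishes on a component, and take a nonzero test function $\varphi\ge0$ supported there. Then $J(u+\varepsilon\varphi)=J(u)+J(\varepsilon\varphi)<J(u)$ for small $\varepsilon>0$, a contradiction. Thus $u>0$ a.e.\ in $D$.

Finally, let $u_1,u_2$ be any minimizers for $D_1\subset D_2$. Put $m=\min\{u_1,u_2\}\in H^1_0(D_1)$ and $U=\max\{u_1,u_2\}\in H^1_0(D_2)$. We have $J(m)+J(U)=J(u_1)+J(u_2)$ and $J(m)\ge J(u_1)$, so $U$ is a minimizer for $D_2$. Test the equation for $u_2$ with $U$, test the equation for $U$ with $u_2$, and subtract:
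\[
\int_{D_2}u_2\,U\,\big(u_2^{q-2}-U^{q-2}\big)=0 .
\]
As $U\ge u_2>0$ and $q<2$, this forces $U=u_2$, that is, $u_1\le u_2$. This proves monotonicity in $D$. Taking $D_1=D_2$ gives uniqueness.

\end{document}
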